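# Exact Counting of All Composite Fermion Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed formula for the number of linearly independent composite fermion states in every band and at every angular momentum, and we find all the linear dependences within each band. The formula holds for any number of electrons and any non-negative effective flux, including all the fractions $\nu=n/(2n+1)$ and $\nu=1/2$. It is proved in all bands for the Jain–Kamilla and hard-core projections. For the direct projection it is proved in the bands of total Landau level index at most two, which extends the seven-electron counting of Wu and Jain to every system size.

---

Composite fermion (CF) wave functions [1] are built by multiplying a state $\Phi$ of non-interacting electrons by $D=\Delta^2$, where $\Delta=\prod_{i<j}(z_i-z_j)$, and projecting into the lowest Landau level (LL). For $\Phi=\det[\phi_a(i)]$, three versions of the projection $\mathcal P$ are in use:

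$$\mathcal P\Delta^2\Phi,\qquad \Delta\,\mathcal P\Delta\Phi,\qquad \det[\mathcal P_i\,\phi_a(i)J_i],\tag{1}$$

where $J_i=\prod_{j\ne i}(z_i-z_j)$. These are the direct [2], hard-core [3] and Jain–Kamilla (JK) [4] projections. The last is the standard choice for large systems.

Wu and Jain [5] found that projection makes orthogonal excited states linearly dependent. For seven electrons at $\nu=1/3$, only 51 of the 75 multiplets of the third band survive. The most complete later account known to us is that of Balram, Wójs and Jain [6], who inferred exclusion rules for single excitons from numerical data. Their rules reproduce the resolved bands at $\nu>1/3$, but overcount at $\nu\le1/3$. Meyer, Liabøtrø and Viefers [7] explained the dependences among compact bosonic states on the disk in the lowest band, and almost all of them in higher bands. In recent work the independent states are still selected numerically [8]. Here we obtain the counting analytically.

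We place $N\ge2$ spinless electrons on a sphere [9] with flux $N_\phi$ and effective flux $d=N_\phi-2(N-1)\ge0$. In a stereographic coordinate $z$, lowest-LL states are polynomials of degree at most $N_\phi$ in each variable. Let $E$ be the sum of the LL indices in $\Phi$, and let $V_E$ be the span of the projections of all states of index at most $E$. The new states in band $E$ form the quotient $V_E/V_{E-1}$. Define

$$\chi(q,t)=\sum_E t^E\,\mathrm{tr}_{V_E/V_{E-1}}\,q^{L_z}.$$

The number of multiplets of angular momentum $L$ in band $E$ is the coefficient of $q^Lt^E$ minus that of $q^{L+1}t^E$.

We call the set of orbitals with $L_z=\ell-d/2$ *column* $\ell$, for $\ell\in\mathbb Z$. It has one orbital in each level $n\ge m_\ell=\max(0,-\ell,\ell-d)$. Given column occupations $\alpha_\ell\ge0$ with $\sum_\ell\alpha_\ell=N$, put

$$s_\ell=\begin{cases}\alpha_{\ell+1},&\ell<0,\\ 1,&\ell=0,\\ \alpha_{\ell-1}+1,&1\le\ell\le d,\\ \alpha_{\ell-1},&\ell>d,\end{cases}$$

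and

$$Z(q,t)=\sum_\alpha\prod_\ell\left[q^{(\ell-d/2)\alpha_\ell}\;t^{\,m_\ell\alpha_\ell+\binom{\alpha_\ell}{2}}\prod_{j=1}^{\alpha_\ell}\frac{1-t^{\,s_\ell+j-1}}{1-t^{\,j}}\right].\tag{2}$$

Without the numerators, Eq. (2) is the partition function of free fermions. The numerators account for all the missing states.

To describe those states, we label orbitals as follows. Multiplication by the extremal orbital of level $n$, followed by projection, acts as a nonzero multiple of $\partial^n$, and the other orbitals follow by rotation [4]. We label each such operator by its *symbol*, the top-order term with $\partial$ replaced by $y$. In the JK scheme we normalize the orbital $y^n$ so that it gives $(n+1)\partial_i^nJ_i$. The symbols span

$$R_d=\mathrm{span}\{z^ay^n:\ n\ge0,\ 0\le a\le d+2n\}.$$

If $y\,\mathrm dz$ is viewed as a covector, these are the functions of flux $d$ that are polynomial in $y$ and regular on the whole sphere.

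Electron states of index $E$ form the space $A_E$ of antisymmetric elements of $R_d^{\otimes N}$ of degree $E$ in the $y_i$. Projection induces a surjection $\pi_E:A_E\to V_E/V_{E-1}$. Let $K_E$ consist of the $h\in R_d^{\otimes N}$ of degree $E$ that

- are antisymmetric in particles $2,\dots,N$,
- are divisible by $y_1$, and
- vanish when $(z_1,y_1)=(z_2,y_2)$.

We write $A=\bigoplus A_E$, $K=\bigoplus K_E$, and Alt for antisymmetrization.

**Theorem 1.** *For the JK and hard-core projections, and all $N\ge2$ and $d\ge0$, we have $\chi=Z$. Moreover, $\ker\pi_E=\mathrm{Alt}\,K_E$ for every $E$.*

**Theorem 2.** *For the direct projection, the same counting and the same kernel hold in the bands $E\le2$.*

To prove Theorem 1 we establish the coefficientwise inequalities

$$\chi\ \le\ \mathrm{ch}(A/\mathrm{Alt}\,K)\ \le\ Z,\tag{3}$$

where ch is the character in $q$ and $t$. We also show that $\chi(1,1)$ and $Z(1,1)$ both equal the dimension of the lowest-LL space. This forces equality throughout.

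Several ingredients have mathematical precedents. Equation (2) resembles Haglund's formula for the $q,t$-Catalan numbers, which count a related quotient in the plane [10]. The planar analogue of the hard-core problem is close to work of Gordon and Stafford [11]. The filtration used next is modeled on Ref. [12], and complete intersections like ours appear in Ref. [13]. The proofs do not rely on the results of these papers.

*Upper bound:* For $1\le k\le N$, let $C^k$ be the space of polynomials in one marked particle $*$ and $N-k$ ordinary particles, with the following properties. In the marked particle they lie in $R_{kd}$ and are divisible by $y_*$. In the ordinary particles they lie in $R_d$ and are antisymmetric. Let $\delta:C^k\to C^{k+1}$ set the first ordinary particle equal to the marked one. Antisymmetry gives $\delta^2=0$, and $K$ is the kernel of $\delta$ on $C^1$. At fixed degree in $y$, all these spaces are finite dimensional.

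**Lemma 1.** *The complex $C^\bullet$ is exact at every $k\ge2$, and $\mathrm{ch}(A/\mathrm{Alt}\,K)\le Z$.*

*Proof.* With $w=zy$ we have $R_d=\bigoplus_\ell z^\ell w^{m_\ell}\mathbb C[w]$. Regard a marked particle with factor $z_*^{\,p}$ as $k$ constituents, whose columns add up to $p$ and differ by at most one. Each monomial then has an occupation $\alpha$ and a *weight* $\sum\ell^2\alpha_\ell$.

Among integers with a given sum, the balanced choice uniquely minimizes the sum of squares. Hence $\delta$ is the sum of weight-lowering terms and a differential $\delta_0$ that preserves $\alpha$. The latter keeps only the mergers after which the constituents still differ by at most one.

Fix $\alpha$, and remove the factor $z^\ell w^{m_\ell}$ of every ordinary particle and every constituent. The numbers $m_\ell$ of the constituents add up to $\max(0,-p,p-kd)$. What remains is therefore a polynomial in the $w$'s that is antisymmetric in the ordinary particles of each column. Its only other restriction is divisibility by $w_*$ when all constituents lie in $[0,d]$.

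For $\ell\ne0$, let $\ell'$ be the adjacent column nearer to $0$. Let $0'$ denote a fictitious empty column. Put $\epsilon_\ell=1$ for $0\le\ell\le d$ and $\epsilon_\ell=0$ otherwise, so that $s_\ell=\alpha_{\ell'}+\epsilon_\ell$. Let $G_\ell$ be the part of the complex with at least one constituent in column $\ell$ and all constituents in $\ell$ or $\ell'$. Every term lies in exactly one $G_\ell$. The map $\delta_0$ sends $G_\ell$ into itself plus parts with larger $|\ell|$.

With the induced differential, $G_\ell$ is $w_*^{\epsilon_\ell}$ times a tensor product over $\mathbb C[w_*]$ of two complexes with terms

$$\mathbb C[w_*]\otimes{\textstyle\bigwedge^j}\mathbb C[w].$$

Here $j$ descends to zero, from $\alpha_\ell-1$ in one complex and from $\alpha_{\ell'}$ in the other. The differential is evaluation at $w_*$. Wedging with the constant $1$ is a contracting homotopy except at the first term. So $G_\ell$ has cohomology only at $k=1$.

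The same then holds for $\delta_0$, and hence for $\delta$ on every subcomplex of bounded weight. This proves exactness. It also shows that any $h_0\in C^1$ of occupation $\alpha$ with $\delta_0h_0=0$ can be completed to an element of $K$ by adding terms of lower weight.

Now let $B_\alpha$ be the ring of polynomials in the $w$'s that are symmetric within each column. The elements of $A$ with occupation $\alpha$ are the $\Theta_g$, with $g\in B_\alpha$, obtained by multiplying $g$ by $\prod_i z_i^{\ell_i}w_i^{m_{\ell_i}}$ and by the Vandermonde determinant in $w$ of each column, and antisymmetrizing. These factors give the powers of $q$ and $t$ in Eq. (2).

Let $P_\ell(w)=\prod_{j:\,\ell_j=\ell}(w-w_j)$. Let $T_\ell$ consist of column $\ell$ and all columns beyond it as seen from $0$, so that $T_0=\mathbb Z$. Choose $a\ge\epsilon_\ell$. In each term of $\Theta_g$, insert the factor $w_1^aP_{\ell'}(w_1)$ if $\ell_1\in T_\ell$, and zero otherwise. This defines an element $h_0\in C^1$.

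To see that $\delta_0h_0=0$, merge particles 1 and 2:

- If they share a column, the term vanishes by antisymmetry.
- If they occupy adjacent columns of $T_\ell$, the two exchanged terms cancel.
- If they occupy adjacent columns and only particle 1 is in $T_\ell$, then particle 2 is in $\ell'$, and $P_{\ell'}(w_1)=0$.

Furthermore, $\mathrm{Alt}\,h_0$ is a nonzero multiple of $\Theta_{g\,r_{\ell,a}}$, where

$$r_{\ell,a}=\sum_{i:\,\ell_i\in T_\ell}w_i^aP_{\ell'}(w_i).\tag{4}$$

Hence $A/\mathrm{Alt}\,K$, graded by weight, is a quotient of $\bigoplus_\alpha B_\alpha/I_\alpha$, where $I_\alpha$ is the ideal generated by all the $r_{\ell,a}$.

The $N$ elements with $\epsilon_\ell\le a<\epsilon_\ell+\alpha_\ell$ already generate $I_\alpha$. Indeed, divide $w^{a-\epsilon_\ell}$ by $P_\ell(w)$. The remainder contributes a combination of these elements. The multiple of $P_\ell$ vanishes on column $\ell$, and contributes a combination of the elements (4) belonging to the next columns outward. The claim follows by induction from the outside in.

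The generators belonging to column $\ell$ have degrees $s_\ell,\dots,s_\ell+\alpha_\ell-1$. If $s_\ell=0<\alpha_\ell$ for some $\ell$, one generator is a nonzero constant. Then both $B_\alpha/I_\alpha$ and the corresponding term of Eq. (2) vanish.

Otherwise all the degrees are positive. The ideal contains every power sum $r_{0,a}=\sum_iw_i^a$, so it has finite codimension. Its $N$ generators therefore form a regular sequence in $B_\alpha$, a polynomial ring with generators of degrees $1,\dots,\alpha_\ell$ for each $\ell$. The Hilbert series of the quotient is the product of the fractions in Eq. (2). ∎

**Lemma 2.** $Z(1,1)=\binom{N_\phi+1}{N}$.

*Proof.* Fix $d$, give each particle a fugacity $u$, and let $c=1/(1-uc)$ be the Catalan series. Sum over the columns from the outside in, using $\sum_j\binom{j+s-1}{j}X^j=(1-X)^{-s}$. The columns $\ell>d$ give $c^{\alpha_d}$, and the columns $\ell<0$ give $c^{\alpha_0}$. Each column $\ell=d,\dots,1$ in turn replaces $c^{\alpha_\ell}$ by $c^{\alpha_{\ell-1}+1}$. The last sum, over $\alpha_0$, gives

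$$\frac{c^d}{1-uc^2}=\frac{c^{d-1}}{\sqrt{1-4u}}=\sum_N\binom{2N+d-1}{N}u^N.$$

Finally, $2N+d-1=N_\phi+1$. ∎

*Relations on the sphere:* We must next turn each $h\in K_E$ into an exact identity among projected states. We construct such identities in one coordinate chart, and use the following lemma to make them regular on the whole sphere.

Let $Y\cong\mathbb P^N$ be the space of unordered $N$-tuples of points on the sphere. Each stereographic coordinate gives an affine chart, and these charts cover $Y$. The definitions of $A_E$, $K_E$ and the degree-$E$ part of $C^k$ make sense over open subsets of $Y$. They give sheaves $\mathcal A_E$, $\mathcal K_E$ and $\mathcal C_E^k$. Their sections over a chart are the same kinds of polynomials, with no bound on the powers of $z$.

**Lemma 3.** *(a) Over a chart, $\mathcal K_E$ is spanned by the products $z_1^ay_1^bF$, with $b\ge1$ and $F$ an antisymmetric polynomial of degree $E-b$ in $y$.*

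*(b) Let $0=\mathcal S_0\subset\dots\subset\mathcal S_E$ be sheaves on $Y$ with $\mathcal S_e/\mathcal S_{e-1}\cong\mathcal K_e$. Then every $h\in K_E$ lifts to a global section of $\mathcal S_E$.*

*Proof.* Over a chart, wedging with the constant orbital $1$ is a contracting homotopy for $\delta$. Thus $\delta h=0$ implies $h=\delta(1\wedge h)$. For $k=1$, the polynomial $1\wedge h$ has $N$ ordinary particles, and this identity is (a). For $k\ge2$ it shows that $\mathcal C^\bullet_E$ resolves $\mathcal K_E$.

Each $\mathcal C_E^k$ is a summand of the direct image, under a finite map from $(\mathbb P^1)^{N-k+1}$, of a sum of line bundles of non-negative degrees. It therefore has no higher cohomology. By Lemma 1,

$$H^1(Y,\mathcal K_E)=H^2(C_E^\bullet)=0.$$

By induction $H^1(Y,\mathcal S_{E-1})=0$, which gives (b). ∎

*Jain–Kamilla projection:* Consider functions $f(z,y)$ that are polynomial in $y$ and have poles only at collisions $z_i=z_j$. For a pair $i,j$ and $\kappa\in\{0,2\}$, substitute

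$$z_{i,j}=\zeta\pm\xi/2,\qquad y_{i,j}=\beta\pm\eta,\qquad \eta=\lambda\xi-\kappa/\xi.\tag{5}$$

Let $v_\kappa(f)$ be the order in $\xi$ of the result, with all other variables generic. Exchange of the pair is $\xi\to-\xi$.

The substitution says that $y_i\,\mathrm dz_i+y_j\,\mathrm dz_j$ equals $-\kappa\,\mathrm d\log\xi$ plus a generic covector in the variables $(\zeta,\xi^2)$. A rotation multiplies $\xi$ by an invertible function of $(\zeta,\xi^2)$, so $v_\kappa$ does not depend on the chart. We call $f$ *admissible* if $v_0(f)\ge-2$ and $v_2(f)\ge1$ for every pair.

**Lemma 4.** *The top-degree part in $y$ of an admissible function has no poles, and it vanishes when $(z_i,y_i)=(z_j,y_j)$.*

*Proof.* Expand $f$ in monomials in $\beta$ and the $y$'s of the other particles. Each nonzero coefficient $g$ is a polynomial in $\eta$, of degree $n$ say, that obeys the same two inequalities.

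View $g$ as a polynomial in $x=\xi\eta$, and let $\gamma$ be the least order in $\xi$ of its coefficients. Let $\mu_\kappa$ be the multiplicity of $x=-\kappa$ as a zero of $(\xi^{-\gamma}g)|_{\xi=0}$. Since $x+\kappa=\lambda\xi^2$ with $\lambda$ generic, we have $v_\kappa(g)\le\gamma+2\mu_\kappa$. Therefore

$$-1\le v_0(g)+v_2(g)\le2\gamma+2n,$$

and so $\gamma+n\ge0$. The coefficient of $\eta^n$ has order at least $\gamma+n$, so it is regular. If $n=0$, it has order $v_2(g)\ge1$. Only these leading coefficients enter the top-degree part of $f$. ∎

Admissible functions are supplied by the Calogero–Moser Lax matrix (compare Ref. [14]). It acts on tuples $(\sigma_1,\dots,\sigma_N)$, whose components are permuted along with the particles, by

$$(M\sigma)_i=y_i\sigma_i+\sum_{j\ne i}\frac{\sigma_i+\sigma_j}{z_i-z_j}.$$

Call such a tuple *good* if all its components have $v_0\ge-1$ and $v_2\ge0$ for every pair. The tuple $\mathbf 1=(1,\dots,1)$ is good, and multiplying each $\sigma_i$ by $z_i$ preserves goodness.

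So does $M$. For $\kappa=0$, the sum $\sigma_i+\sigma_j$ is even in $\xi$, hence regular. For $\kappa=2$, the singular terms combine into $(\sigma_j-\sigma_i)/\xi$, which is regular because its numerator is odd.

The components other than $i$ and $j$ are even, hence regular. A determinant of $N$ good tuples is odd, so it has $v_0\ge-1$ and $v_2\ge1$. It is therefore admissible, and it remains so when multiplied by a component of a good tuple.

Let $P(z)=\prod_j(z-z_j)$. Lagrange interpolation shows that, at $y=0$, the matrix $M$ sends $g(z_i)/P'(z_i)$ to $g'(z_i)/P'(z_i)$ whenever $\deg g<N$. Hence

$$J_i\,(M^n\mathbf 1)_i\big|_{y=0}=P^{(n+1)}(z_i)=(n+1)\,\partial_i^nJ_i,\tag{6}$$

which is the JK orbital with symbol $y^n$.

The tuple $M^n\mathbf 1$ is regular at infinity, because $y_i$ and $1/(z_i-z_j)$ are. Determinants of rotated copies of these tuples are thus globally defined and admissible. Their top-degree parts span $A$. By Eq. (6), their values at $y=0$, multiplied by $\prod_iJ_i$, are the corresponding JK states.

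By Lemma 4 and induction on the degree, these determinants span all global antisymmetric admissible functions, with no increase in degree. So if such a function has degree at most $E$ and vanishes at $y=0$, its degree-$E$ part lies in $\ker\pi_E$.

Let $\mathcal S_E$ be the sheaf of admissible $f$ of degree at most $E-1$ that are antisymmetric in particles $2,\dots,N$, with flux $d+2$ in particle 1 and flux $d$ in the others. By Lemma 4, taking the degree-$E$ part of $y_1f$ embeds $\mathcal S_E/\mathcal S_{E-1}$ in $\mathcal K_E$. By Lemma 3(a) this map is onto, since over a chart we may use

$$f=z_1^a\,(M^{b-1}\mathbf 1)_1\,\det\!\big[z_i^{a_k}(M^{n_k}\mathbf 1)_i\big].$$

By Lemma 3(b), every $h\in K_E$ has a global lift $f$.

The function $\mathrm{Alt}(y_1f)$ has $v_0\ge-2$ and $v_2\ge0$. Being odd in $\xi$, it has $v_2\ge1$, so it is admissible. It vanishes at $y=0$, and its degree-$E$ part is $\mathrm{Alt}\,h$. Thus $\mathrm{Alt}\,K_E\subset\ker\pi_E$, which is the first inequality in Eq. (3).

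It remains to show that the JK states span the lowest-LL space. A JK orbital has degree at most $d+N-1$ in $z_i$, and is symmetric and of degree at most one in each of the other coordinates. The space of all such polynomials contains the spins $d/2+n$, for $0\le n<N$, once each. The orbitals (6) are nonzero for these $n$, so together with their rotations they span this space.

We may therefore use the orbitals $g(z_i)\prod_{j\ne i}(\tau_k-z_j)$, with distinct $\tau_1,\dots,\tau_N$ and any $g$ of degree at most $d+N-1$. By Cauchy's identity, their determinant is a nonzero multiple of $\Delta\prod_ig(z_i)$. These functions span the lowest-LL space. With Lemmas 1 and 2, this proves Theorem 1 for the JK projection.

*Hard-core projection:* Here $\mathcal P\Delta\Phi=\hat\Phi\Delta$, where $\hat\Phi$ is an antisymmetric differential operator that is regular on the whole sphere. By induction on symbols, every such operator of order at most $E$ comes from states of index at most $E$. We need an operator with symbol $\mathrm{Alt}\,h$ that annihilates $\Delta$.

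Near a generic collision of a pair, consider one-forms $\omega=\sum_i\omega_i\,\mathrm dz_i$ of two types:

- Type I is regular and even under the exchange.
- Type II is odd and has at most a double pole.

Let $\mathcal S_E$ now be the sheaf of antisymmetric differential operators $S\omega=\sum_iS_i\omega_i$, of order at most $E-1$, from one-forms to functions of flux $d$. We allow poles only at collisions. We require that $S\omega$ have at most a simple pole for type I, and no pole for type II.

Use the coordinates $\zeta,\xi$ of Eq. (5). Expand each component of $S$ into terms $\xi^\gamma g(\xi\partial_\xi)$ times derivatives in the other variables. The two requirements hold term by term.

For the component acting on $\mathrm d\xi$, the exponent $\gamma$ is even. If $\gamma\le0$, the requirements force $g$ to vanish at $-2$ and at $0,1,\dots,-\gamma-2$. For the other components $\gamma$ is odd, and if $\gamma<0$ then $g$ must vanish at $-1,0,\dots,-\gamma-2$.

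In every nonzero term, therefore, $\gamma+\deg g\ge0$, and $\gamma>0$ if $g$ is constant. The symbol $\xi^{\gamma+\deg g}\eta^{\deg g}$ is regular and vanishes at $\xi=\eta=0$. Taking $y_1$ times the symbol of $S_1$ thus embeds $\mathcal S_E/\mathcal S_{E-1}$ in $\mathcal K_E$.

To see that this map is onto, use the Dunkl operator [15]

$$(M'\omega)_i=\partial_i\omega_i+\sum_{j\ne i}\frac{\omega_i-\omega_j}{z_i-z_j}.$$

It preserves type I because $\omega_i-\omega_j$ is odd. It preserves type II because the triple poles of its two terms cancel. For any antisymmetric operator $\hat F$ with polynomial coefficients and symbol $F$, put

$$S\omega=\Delta^{-1}\hat F\Big(\Delta\sum_iz_i^a\,(M'^{\,b-1}\omega)_i\Big).$$

The argument of $\hat F$ is regular for both types, and even for type II. So $S$ meets both requirements, and it maps to $z_1^ay_1^bF$.

By Lemma 3, every $h\in K_E$ has a global lift $S$. Define

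$$\hat\Phi\psi=\Delta\,S\big(\mathrm d(\psi/\Delta)\big).$$

For regular $\psi$, the form $\mathrm d(\psi/\Delta)$ is of type I when $\psi$ is odd and of type II when $\psi$ is even. Hence $\hat\Phi$ preserves regular functions, and so has regular coefficients. It is antisymmetric, its symbol is a nonzero constant times $\mathrm{Alt}\,h$, and $\hat\Phi\Delta=0$. This gives the first inequality in Eq. (3).

By the same count of spins as before, the one-particle operators span all linear maps from polynomials of degree less than $N$ to polynomials of degree at most $d+N-1$. The $N$ maps $z^j\mapsto\delta_{jk}\,g(z)$ produce the state $\Delta\prod_ig(z_i)$. So the hard-core states also span the lowest-LL space, and Theorem 1 is proved. ∎

Dividing by $\Delta$, we see that Eq. (2) also counts all bands of the directly projected bosonic states $\mathcal P\Delta\Phi$.

*Direct projection:* Now the projected state is $\hat\Phi D$. Let $\mathcal T$ be the bundle on $Y$ of symmetric vector fields. Over a chart it has the basis $\theta_a=\sum_iz_i^a\partial_i$, with $0\le a<N$. For each such field $\theta$, the operator $\theta'=D\theta D^{-1}$ is regular and annihilates $D$.

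Consider the map $\mathcal A_{E-1}\otimes\mathcal T\to\mathcal K_E$ given by $F\otimes\theta_a\mapsto z_1^ay_1F$. It is injective, because a relation $\sum_az_1^aF_a=0$ would also hold with every $z_i$ in place of $z_1$. For $E\le2$ it is onto by Lemma 3(a), since Cramer's rule gives $y_1\Delta=\sum_az_1^aF_a$ with antisymmetric $F_a$.

Apply Lemma 3(b) to the antisymmetric operators of order at most $E-1$, tensored with $\mathcal T$. Then send $\hat F\otimes\theta$ to $\hat F\theta'$, which annihilates $D$. This gives $\mathrm{Alt}\,K_E\subset\ker\pi_E$ for $E\le2$.

Conversely, suppose that $\hat\Phi D=0$, with $\hat\Phi$ of order $E\le2$. Over a chart, let $\mu$ be the class of $\hat\Phi$ modulo the left ideal generated by the $\theta'_a$. Away from collisions the $\theta_a$ span all vector fields, so $\mu$ vanishes there. Suppose $\mu\ne0$, and localize at the generic point of a component of its support. There some maximal cluster of $k\ge2$ particles coincides.

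Let $\xi_1,\dots,\xi_{k-1}$ be relative coordinates of the cluster, and let $\vartheta=\sum_b\xi_b\partial_{\xi_b}$. For some $r$, every monomial of degree $r$ in the $\xi_b$ annihilates $\mu$. Hence so does

$$\sum_{b_1,\dots,b_r}\partial_{\xi_{b_1}}\cdots\partial_{\xi_{b_r}}\,\xi_{b_r}\cdots\xi_{b_1}=\prod_{j=0}^{r-1}(\vartheta+k-1+j).\tag{7}$$

On the other hand, $\vartheta$ is locally a combination of the $\theta_a$, by the Chinese remainder theorem applied to the cluster and its complement. Write $D=U\Delta_k^2$, where $\Delta_k$ is the Vandermonde determinant of the cluster and $U$ is locally invertible. The class of $U^{-1}$ is then an eigenvector of $\vartheta$ with eigenvalue $k(k-1)$.

Since $\hat\Phi U$ has order at most two, $\mu$ is a finite sum of eigenvectors with eigenvalues at least $k(k-1)-2\ge0$. The operator (7) is invertible on these. This contradiction shows that $\mu=0$.

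The symbols $\sum_iz_i^ay_i$ have a common zero set of dimension $N$, so they form a regular sequence. We use the following standard fact [16]: if first-order operators close under commutation with polynomial coefficients, and their symbols form a regular sequence, then those symbols generate all symbols of the left ideal. After antisymmetrizing the coefficients, we find that the symbol of $\hat\Phi$ lies locally in the image of $\mathcal A_{E-1}\otimes\mathcal T\to\mathcal A_E$.

By exactness of the Koszul complex, the kernel of this map is zero for $E=1$ and is $\mathcal A_0\otimes\bigwedge^2\mathcal T$ for $E=2$. Here $\mathcal A_0=\mathcal O(d-N+1)$. The bundle $\mathcal T$ is the direct image of $\mathcal O(2,0)$ from the divisor $P(z)=0$ in $\mathbb P^1\times Y$, which has bidegree $(N,1)$. For $N\ge3$ this gives

$$\mathcal T\cong\big([1]\otimes\mathcal O\big)\oplus\big([\tfrac N2-2]\otimes\mathcal O(-1)\big),\tag{8}$$

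where $[L]$ is a multiplet of spin $L$ and $[-\frac12]=0$. So the kernel is a sum of line bundles on $\mathbb P^N$, as it also is for $N=2$, and it has no $H^1$. The symbol of $\hat\Phi$ therefore comes from a global section, and lies in $\mathrm{Alt}\,K_E$. This proves Theorem 2. ∎

*Low-lying bands:* No state is ever lost in the lowest band of Eq. (2). A loss would require $s_\ell=0<\alpha_\ell$, but then moving a particle from $\ell$ to $\ell'$ would lower $E$. This proves, for the JK and hard-core projections, the linear independence seen numerically in the lowest band [2,6].

At $\nu=1/3$ we have $d=N-1$. For $N\ge4$, Eq. (8) shows that in all three schemes the multiplets missing from the third band are

$$[1]\otimes\big([1]+\dots+[N]\big)+[\tfrac N2-2]\otimes[\tfrac N2]-[1].\tag{9}$$

Table I lists them. For $N=7$ they agree with Ref. [5] at every $L$.

Equation (2) can also be checked by hand against published totals. For $N=7$ and $d=6$, the coefficient of $q^0t^2$ receives 15 from the ground-state occupation, 26 from occupations with two doubled columns, and 10 from occupations that use column $-1$ or $7$. The total is 51, as in Ref. [5].

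For $N=18$ and $d=3$, which is $\nu=3/7$, consider the second excited band at $L_z=0$. The numerators remove 11 states from the ground-state occupation and annihilate 13 other occupations. Thus 24 multiplets are missing, as found in Ref. [6].

*Collective modes:* Let $F\in A$ represent any number of filled levels. Then $h=y_1^nF$ lies in $K$, and $\mathrm{Alt}\,h$ is proportional to $\sum_iy_i^nF$. This is a combination of single excitons of energy $n$ and angular momentum $L=n$. By Theorem 1, its JK and hard-core projections lie in lower bands. This proves, for all $n$ and $N$, the rule found for $n\le3$ at $2/5$ and $3/7$ in Ref. [6].

*$\nu=1/2$ state:* At $d=0$ the constant orbital vanishes nowhere, so the identity $h=\delta(1\wedge h)$ holds on the whole sphere. The missing states are then exactly the linear combinations of

$$\Big(\sum_iz_i^ay_i^n\Big)F,\qquad n\ge1,\quad 0\le a\le2n,\quad F\in A.$$

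The bands of the CF Fermi sea are thus those of free fermions, modulo the images of one spin-$n$ multiplet of one-body operators for each $n\ge1$. This resembles the constraint in the theory of Pasquier, Haldane and Read [17]. It gives an exact form to the mismatch with free electrons that Ref. [5] anticipated at half filling.

In conclusion, Eq. (2) solves the band-counting problem at non-negative effective flux for the JK and hard-core projections. For the direct projection we have proved it only for $E\le2$, and we do not claim it beyond that range, where direct and JK projections are known to differ [18]. The theorems concern the CF wave functions. Their agreement with the bands of the Coulomb spectrum remains a numerical observation [5,6].

**Table I.** Multiplets missing from the third band at $\nu=1/3$. The last row is the difference between the electron and CF counts in Table I of Ref. [5].

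| $L$ | $0$ | $1$ | $2,\dots,N-2$ | $N-1$ | $N$ | $N+1$ | $>N+1$ |
|---|---|---|---|---|---|---|---|
| Eq. (9), all $N\ge4$ | 1 | 1 | 4 | 3 | 2 | 1 | 0 |
| Ref. [5], $N=7$ | 1 | 1 | 4 | 3 | 2 | 1 | 0 |
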